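\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A ruled surface containing six circles is a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a grid of $33$ lines and $6$ circles in Euclidean $3$-space lies on a quadric. For $5$ circles this fails even with infinitely many lines, and the exceptions lie on ruled quartics and sextics. We also obtain analogous sharp results for conics, for complex circles, and in higher dimensions.
\end{abstract}

\maketitle

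\section{Introduction}\label{sec:introduction}

Which shapes can be assembled from straight beams running one way and circular beams running the other way? Nilov and Skopenkov \cite[Theorem~1.1]{NS} gave the answer for a continuum of beams of each kind: a smooth surface in $\R^3$ that carries a line segment and a transversal circular arc through every point, both varying continuously, lies on a quadric or a plane. If all the beams are straight, then three beams of the second kind already force a quadric. The examples in \cite[Section~3]{NS} show that circles behave less simply.

We show that finitely many circles still suffice, and we find how many. Say that a collection of distinct lines and circles is a \emph{grid} if each line meets each circle, and no common point of a line and a circle lies on a third curve of the collection.

\begin{theorem}\label{six}
Each grid of $33$ lines and $6$ circles in $\R^3$ lies on a one-sheeted hyperboloid, a quadratic cone, an elliptic cylinder, or a plane. There is a grid of infinitely many lines and $5$ circles which lies on no quadric.
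\end{theorem}

No surface is given in advance here. When one is given, we obtain the conclusion of \cite{NS} from six circles, with no smoothness or transversality assumptions.

\begin{corollary}\label{surface}
Let $\Phi\subset\R^3$ be the union of pairwise disjoint line segments depending continuously on a parameter in $[0,1]$. If $6$ distinct circles meet all the segments, then $\Phi$ lies on one of the surfaces listed in Theorem~\ref{six}.
\end{corollary}

The number $6$ is optimal in both statements. The number $33$ comes from the B\'ezout theorem, and we do not determine the least possible number of lines. With five circles, just two more kinds of surfaces appear.

\begin{theorem}\label{five}
Suppose that a grid of $33$ lines and $5$ circles in $\R^3$ lies on none of the surfaces listed in Theorem~\ref{six}. Then it lies either on a ruled quartic singular along one of the circles, or on a ruled sextic singular along four of them. Both cases occur.
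\end{theorem}

These results rest on the following classification in complex projective space. By a \emph{ruled surface} we mean the union of the lines of an irreducible projective curve in the Grassmannian. Conics are always assumed irreducible.

\begin{theorem}\label{conics}
A ruled surface of degree at least $5$ in $\PP^3$ contains at most $5$ conics. It contains exactly $5$ if and only if it is projectively equivalent to the sextic swept out by the lines
\begin{equation}\label{sextic}
x-ty=\sigma_1t^2-\sigma_3t^{-2},\qquad y-tz=t^3-\sigma_2t^{-1},
\end{equation}
where the squares of the three roots of $k^3-\sigma_1k^2+\sigma_2k-\sigma_3$ are distinct and nonzero.
\end{theorem}

Most earlier work assumes a curve through each point. Ruled surfaces covered by conics have degree at most $4$; see Brauner \cite{Brauner} and Schicho \cite{Schicho}. Analytic surfaces in $\R^3$ with two circles through each point were found by Skopenkov and Krasauskas \cite{SK}, and Lubbes \cite{Lubbes} treated all dimensions.

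For finite collections, a theorem of Guth and Zahl \cite{GZ} puts a sufficiently large grid on a surface covered by two families of curves, as noted in \cite{SK}; the required size is not specified. The closest result known to us is due to Sergunin \cite{Sergunin}. His proof of an incidence bound shows that a real ruled surface containing five circles in parallel planes has degree at most $2$, and hence so does one of degree $d$ containing $10d^2$ circles. Our bound involves neither the degree nor the position of the planes.

We borrow two ideas. The intersection of the surface with the absolute conic is used in \cite{NS, Sergunin}. The count of the generators that meet a given one, at most $d-2$, is classical \cite{Edge, Wiman}. The sextics~\eqref{sextic} have a completely decomposed double curve in the sense of Wiman \cite{Wiman}, and we do not claim that these surfaces themselves are new.

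Section~\ref{sec:proofs} contains the proofs of the results above. Section~\ref{sec:variations} treats higher dimensions and complex circles, and gives the examples with five circles.

\section{Proofs}\label{sec:proofs}

We work in the complex projective space $\PP^N$, $N\ge3$, with coordinates $\mathbf{x}:w$, where $\mathbf{x}\in\CC^N$. The \emph{absolute} is the quadric $\mathbf{x}\cdot\mathbf{x}=0$ in the hyperplane at infinity $w=0$; the dot denotes the standard bilinear form. Real lines and circles are identified with their complexifications. Thus a circle has two points at infinity, which are conjugate and lie on the absolute. Grids of lines and conics are defined as above. A real grid remains a grid in $\PP^N$: if a real line and a real circle have a real common point, then all their common points are real.

The lines of the curve defining a ruled surface $S$ are its \emph{generators}. Since that curve is irreducible, a closed condition satisfied by infinitely many generators is satisfied by all of them. We call $S$ a \emph{scroll} if some two generators are skew. Otherwise the generators are concurrent or coplanar; if such a surface contains a conic, then it is a quadratic cone or a plane.

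\begin{lemma}\label{grid}
Consider a grid of $33$ lines and $n\ge5$ conics in $\PP^N$. Either it lies on a plane or a quadratic cone, or all its conics lie on one scroll.
\end{lemma}

\begin{proof}
Denote the conics by $\gamma_1,\dots,\gamma_n$. Parametrize $\gamma_1$ and $\gamma_2$ by vectors $P(a)$ and $Q(b)$ of binary quadratic forms. The lines in $\PP^3$ meeting a given conic are defined by one quadratic equation in the Pl\"ucker coordinates. For each $j\ge3$ and each linear map $A\colon\CC^{N+1}\to\CC^4$ injective on the span of $\gamma_j$, substitute $AP(a)\wedge AQ(b)$ into this equation for the conic $A\gamma_j$. We get a set of forms of bidegree $(4,4)$ on $\PP^1\times\PP^1$. A general projection to $\PP^3$ keeps disjoint curves disjoint. So, when the points $P(a)$ and $Q(b)$ differ, all these forms vanish at $(a,b)$ if and only if the line $P(a)Q(b)$ meets all the conics.

The grid gives $33$ distinct common zeros. At most $32$ common zeros are isolated, because after cancelling the greatest common divisor of the forms, two general linear combinations of them are coprime and have at most $2\cdot4\cdot4$ common zeros. Hence one of the $33$ points lies on an irreducible curve of common zeros. This curve gives a ruled surface $S$ whose generators meet all the conics and include a line $\lambda$ of the grid.

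If the generators have no common point, then each conic has infinitely many points on $S$ and thus lies on $S$. So $S$ is either the required scroll or a plane containing the grid.

Suppose that the generators have a common point. It lies on $\lambda$, hence on at most one conic. The other conics lie on $S$ as before, so that $S$ is a plane or a quadratic cone. Each line of the grid has at least $4$ points on $S$ and thus lies on $S$. Then the remaining conic has $33$ points on $S$ and lies on $S$ too.
\end{proof}

Let us fix notation for a scroll $S$. Let $C$ be the normalization of the curve of generators, $g$ its genus, and $d$ its degree in the Pl\"ucker embedding. For $t\in C$ we write $\ell(t)$ both for the generator and for its Pl\"ucker bivector. A general generator meets only finitely many others. Hence a general point of $S$ lies on only one generator, $\deg S=d$, and a point lying on two generators is singular on $S$.

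Let $\gamma_1,\dots,\gamma_n\subset S$ be distinct conics, with planes $\Pi_1,\dots,\Pi_n$. Infinitely many generators meet $\gamma_i$, hence all do (cf.~\cite[Claim~2.4]{NS}), and only finitely many lie in $\Pi_i$. So $t\mapsto\ell(t)\cap\Pi_i$ extends to a nonconstant morphism $p_i\colon C\to\gamma_i$. Denote its degree by $m_i$, and call $\gamma_i$ \emph{simple} if $m_i=1$. We also regard $p_i$ as a vector of sections, without common zeros, of a line bundle of degree $2m_i$. A general projection to $\PP^3$ takes $S$ to a scroll and preserves $C$, $d$, $n$, and all $m_i$.

We deduce Theorem~\ref{conics} from a sequence of claims.

\begin{claim}\label{degree}
\textup{(1)} For $i\ne j$ we have $p_i\wedge p_j=\zeta_{ij}\ell$, where $\zeta_{ij}$ is a nonzero section of a line bundle of degree $2m_i+2m_j-d$. In particular, $d\le 2m_i+2m_j$.

\noindent\textup{(2)} Let $N=3$, and let $h_i$ be a linear form defining $\Pi_i$. The contraction of $\ell$ with $h_i$ equals $\beta_ip_i$, where $\beta_i$ is a nonzero section of a line bundle of degree $d-2m_i$. It vanishes exactly at those $t$ for which $\ell(t)\subset\Pi_i$.
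\end{claim}

\begin{proof}
For general $t$, the points $p_i(t)$ and $p_j(t)$ are distinct and span $\ell(t)$, and the contraction represents the point $\ell(t)\cap\Pi_i$. The factors $\zeta_{ij}$ and $\beta_i$ have no poles because $\ell$ and $p_i$ have no zeros.
\end{proof}

Until the end of the proof of Theorem~\ref{conics} we take $N=3$. Denote by $\langle\ ,\ \rangle$ the symmetric Pl\"ucker pairing, which vanishes exactly on pairs of intersecting lines.

\begin{claim}\label{inequalities}
There is an integer $\kappa\ge1$ such that
\[
\sum_{i=1}^n(m_i-1)\le d-2\kappa
\qquad\text{and}\qquad
\sum_{i=1}^n m_i\le d+(n-2\kappa)(1-g).
\]
\end{claim}

\begin{proof}
Let $I$ be the divisor of $\langle\ell(t),\ell(t')\rangle$ on $C\times C$. By symmetry, it contains the diagonal $\Delta$ with an even multiplicity $2\kappa\ge2$. The equation $p_i(t)=p_i(t')$ defines a divisor $\Delta+T_i$. Each of its components projects onto both factors, and $p_i\times p_i$ is unramified at a general point of the component, so this divisor is reduced. It is contained in $I$.

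For $i\ne j$ the divisors $T_i$ and $T_j$ have no common components. Indeed, at a general point $(t,t')$ of such a component the lines $\ell(t)$ and $\ell(t')$ would share two distinct points, whereas $\ell$ is generically injective.

Thus $R=I-2\kappa\Delta-\sum T_i$ is effective and does not contain $\Delta$. Its intersection numbers with a fibre $\{t\}\times C$ and with $\Delta$ are therefore nonnegative. The first equals $d-2\kappa-\sum(m_i-1)$. Since $\Delta^2=2-2g$, $I\cdot\Delta=2d$, and $(\Delta+T_i)\cdot\Delta=2m_i$, the second equals $2d-2\sum m_i+(n-2\kappa)(2-2g)$.
\end{proof}

If $g=0$, choose a coordinate $t$ on $C$ and write binary forms as polynomials in $t$. The fibres of $p_i$ are given by a $2$-dimensional space $U_i$ of forms of degree $m_i$; any two nonproportional elements of $U_i$ are coprime. The coordinates of $p_i$ span the space $W_i=\operatorname{Sym}^2U_i$, and each element of $W_i$ is a product of two elements of $U_i$. For a basis $a,b$ of $U_i$, the divisor $T_i$ has the equation
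\[
f_i(t,t')=\frac{a(t)b(t')-a(t')b(t)}{t-t'}.
\]
Since the $T_i$ have no common components, the spaces $U_i$ with $m_i\ge2$ are pairwise distinct.

\begin{claim}\label{list}
Let $d\ge5$, $n=5$, and $m_1\le\dots\le m_5$. Then $g=0$, and $(m_1,\dots,m_5;d)$ is one of
\begin{gather*}
(1,2,2,2,2;6),\quad(2,2,2,2,2;7),\quad(2,2,2,2,2;8),\\
(2,2,2,2,3;8),\quad(3,3,3,3,3;12).
\end{gather*}
If $d\ne8$, then up to a nonzero constant factor
\begin{equation}\label{product}
\langle\ell(t),\ell(t')\rangle=(t-t')^2f_1(t,t')\cdots f_5(t,t').
\end{equation}
\end{claim}

\begin{proof}
Since $5\le d\le2m_1+2m_2$, we have $m_2\ge2$ and $\sum m_i\ge2m_1+3m_2\ge d+2$. The first inequality of Claim~\ref{inequalities} gives $\kappa=1$, and then the second gives $g=0$. Thus
\[
m_1+\dots+m_5\le d+3\le2m_1+2m_2+3.
\]
This forces $2m_2\le m_1+3$, so $(m_1,m_2)$ is $(1,2)$, $(2,2)$, or $(3,3)$, and the list follows. For $d\ne8$ we have $\sum m_i=d+3$. Then the effective divisor $R$ has bidegree $(0,0)$ and is zero.
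\end{proof}

In the next three claims we keep the assumptions of Claim~\ref{list}. Note that if $m_i=2$ and $t\in U_i$, then $U_i$ has a basis $t$, $t^2+k_i$ with $k_i\ne0$, and we may take $f_i=tt'-k_i$.

\begin{claim}\label{square}
If $d=6$ or $7$, then the spaces $U_i$ with $m_i=2$ do not all contain the square of the same nonzero linear form.
\end{claim}

\begin{proof}
Otherwise put the root of this form at $\infty$. Then these $U_i$ have bases $1$, $t^2-k_it$, and $f_i=t+t'-k_i$. The polynomial~\eqref{product} has total degree $d$, with leading part $(t-t')^2(t+t')^{d-2}$. The coefficients of the latter are
\[
1,2,-1,-4,-1,2,1\qquad\text{or}\qquad 1,3,1,-5,-5,1,3,1.
\]
They form the antidiagonal of the coefficient matrix of~\eqref{product}, and all entries on one side of the antidiagonal vanish. So this matrix has rank $d+1\ge7$. But the rank is at most $6$, the number of Pl\"ucker coordinates.
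\end{proof}

\begin{claim}\label{not78}
We have $d\ne7,8$.
\end{claim}

\begin{proof}
Assume the contrary, and consider only the indices with $m_i=2$. The spaces $U_i$ are distinct lines in the projective plane of quadratic forms. Let $q$ span $U_i\cap U_j$. We compute in the $2$-dimensional algebra $\mathcal A=\CC[t]/(q)$, using a coordinate in which $\infty$ is not a root of $q$.

Take a basis $q,a_i$ of $U_i$. Then $a_i$ is invertible in $\mathcal A$, and $p_i\equiv a_i^2P_i$ for a constant vector $P_i$; similarly $p_j\equiv a_j^2P_j$. Thus $\zeta_{ij}\ell\equiv a_i^2a_j^2P_i\wedge P_j$. Since $\deg\zeta_{ij}=8-d<2$, the form $q$ does not divide $\zeta_{ij}\ell$. Hence
\begin{equation}\label{constant}
P_i\wedge P_j\ne0\quad\text{and}\quad \ell\equiv\varepsilon\,P_i\wedge P_j\quad\text{for an invertible }\varepsilon\in\mathcal A.
\end{equation}
It follows that
\begin{equation}\label{divides}
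q\text{ divides }\beta_l\text{ whenever }q\notin U_l.
\end{equation}
Indeed, in this case $U_l$ maps onto $\mathcal A$, hence so does $W_l$. By~\eqref{constant}, $\beta_lp_l$ is congruent to $\varepsilon$ times a constant vector. So the ideal $\beta_l\mathcal A$ is contained in $\CC\varepsilon$. Being proper, it contains no invertible elements, and thus is zero.

Case 1: $d=7$. Suppose that three of the lines $U_i$ form a triangle. Its vertices are pairwise coprime forms. A fourth line $U_l$ misses at least two vertices, and by~\eqref{divides} their product divides $\beta_l$. This is impossible because $\deg\beta_l=3$.

So all five $U_i$ contain a common form $q$. By Claim~\ref{square} its roots are distinct. Move them to $0$ and $\infty$, so that $f_i=tt'-k_i$. By~\eqref{constant} the lines $\ell(0)$ and $\ell(\infty)$ coincide. But by~\eqref{product} their pairings with $\ell(t)$ are nonzero multiples of $t^2$ and $t^5$ respectively, a contradiction.

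Case 2: $d=8$. Suppose that three of the lines $U_1,\dots,U_4$, say the first three, contain a common form $q$. Here $\zeta_{12},\zeta_{13},\zeta_{23}$ are constants, so $p_3=c_1p_1+c_2p_2$ with nonzero constants $c_1,c_2$. Hence $a_3^2P_3\equiv c_1a_1^2P_1+c_2a_2^2P_2$. As $P_1$ and $P_2$ are independent, $a_1^2,a_2^2,a_3^2$ are proportional over $\CC$ in $\mathcal A$. The algebra $\mathcal A$ is isomorphic to $\CC\times\CC$ or $\CC[t]/(t^2)$, so an invertible element has at most two square roots up to sign. Therefore two of $a_1,a_2,a_3$ are proportional modulo $q$. Then two of the $U_i$ coincide, which is impossible.

So $U_1,U_2,U_3$ form a triangle with no vertex on $U_4$. By~\eqref{divides} the product of the three vertices divides $\beta_4$, whereas $\deg\beta_4=4$.
\end{proof}

\begin{claim}\label{not12}
We have $d\ne12$.
\end{claim}

\begin{proof}
Assume that $d=12$. All $\zeta_{ij}$ are constants, so the $p_i$ span a $2$-dimensional space over $\CC$. After rescaling we can write $p_i=p+s_ip'$ and $\ell=p\wedge p'$, with distinct $s_i\in\CC$. Put $F_i=h_i(p')$. Then $h_i(p+sp')=(s-s_i)F_i$. So $F_i\ne0$, and $F_i\in W_j$ for each $j\ne i$.

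We have $\dim(W_j\cap W_l)\le1$ for $j\ne l$. Otherwise the ratio of two independent common elements would be a nonconstant function of degree at most $2$ of the point $p_j(t)$, and also of the point $p_l(t)$. Then $p_l$ would take at most two values on the three points of a general fibre of $p_j$, and $T_j$, $T_l$ would have a common component. Consequently all $F_i$ are proportional to one sextic form $F$, which lies in every $W_i$.

Let $t'$ be a root of $F$. Then $\ell(t')=\Pi_1\cap\Pi_2$, so $\langle\ell(t),\ell(t')\rangle$ is proportional to $h_1(p)h_2(p')-h_2(p)h_1(p')$, that is, to $F(t)^2$. Denote by $D_i(t')$ the fibre of $p_i$ through $t'$, regarded as a divisor. By~\eqref{product},
\begin{equation}\label{fibres}
D_1(t')+\dots+D_5(t')=2\operatorname{div}F+3[t'].
\end{equation}
For each $i$ the divisor of $F$ is a sum of two fibres of $p_i$, either disjoint or equal. Let them be disjoint for exactly $b$ indices $i$. If the root $t'$ has multiplicity $\nu$, then the coefficients of $[t']$ in~\eqref{fibres} give $b\nu+(5-b)\nu/2=2\nu+3$, that is, $(b+1)\nu=6$. So all roots have the same multiplicity $\nu$. If $b>0$ then $\nu$ divides $3$, and if $b<5$ then $\nu$ is even. Two cases remain.

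Case 1: $b=5$, $\nu=1$. Each $p_i$ splits the six roots into two triples. By~\eqref{fibres} any two roots are together in exactly $2$ of the splittings, hence are separated by exactly $3$. So the three pairs formed by three given roots are separated $9$ times in total. But each splitting separates an even number of these pairs, a contradiction.

Case 2: $b=0$, $\nu=6$. Put the root at $\infty$. Then $U_i$ has a basis $1,u_i$, where $u_i$ is a monic cubic polynomial, and $p_i=A_iu_i^2$ up to terms of degree at most $3$. The constant vectors $A_1,A_2$ are independent because $p_1\wedge p_2$ does not vanish at $\infty$. Write $p_3=c_1p_1+c_2p_2$ with nonzero constants $c_1,c_2$. Then $A_3=c_1A_1+c_2A_2$, and
\[
c_1A_1(u_1^2-u_3^2)+c_2A_2(u_2^2-u_3^2)
\]
has degree at most $3$. Hence so does $(u_1-u_3)(u_1+u_3)$. Thus $u_1-u_3$ is constant and $U_1=U_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conics}]
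A ruled surface of degree at least $5$ containing a conic is a scroll. By Claims~\ref{list}, \ref{not78}, and~\ref{not12}, for any five conics on it we have
\begin{equation}\label{type}
(m_1,\dots,m_5;d)=(1,2,2,2,2;6).
\end{equation}
So exactly one of any five conics is simple. This cannot hold for all $5$-element subsets of a $6$-element set, which proves the first assertion.

Let us find the scrolls satisfying~\eqref{type}. The $\zeta_{1i}$ are constants, so we may assume that $\ell=p_1\wedge p_i$ for $i=2,\dots,5$. Then $p_i-p_j$ is proportional to $p_1$, and the nonzero quartic form $F=h_1(p_i)$ does not depend on $i\ge2$. For each such $i$ it is a product of two elements of $U_i$. These are either proportional, or coprime and span $U_i$. Up to order and constants, a quartic has at most three factorizations into coprime quadratic forms. Since there are four distinct $U_i$, we get $F=q^2$ for a quadratic form $q$. Now $q^2$ has at most one such factorization, and none if $q$ is a square. Hence at least three of the $U_i$ contain $q$, and by Claim~\ref{square} the form $q$ is not a square. So we may assume that $q=t$ and $f_i=tt'-k_i$ for $i=2,3,4$, with distinct nonzero $k_i$.

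Choose coordinates $x:y:z:w$ so that $p_1=(t^2,t,1,0)$. The affine coordinates of $p_2$ are Laurent polynomials in $t$ with exponents from $-2$ to $2$. Hence the generators have equations
\[
x-ty=\varphi(t)=\sum_{j=-2}^{3}\varphi_jt^j,\qquad y-tz=\psi(t)=\sum_{j=-2}^{3}\psi_jt^j.
\]
For $k\in\{k_2,k_3,k_4\}$ and $t'=k/t$, the generators $\ell(t)$ and $\ell(t')$ have a common affine point. Eliminating $x,y,z$, we get $\varphi(t)-\varphi(t')=t'\psi(t)-t\psi(t')$. The coefficients of $t$, $t^3$, and $t^2$ in this identity give
\begin{gather*}
\psi_2k^2-(\varphi_1+\psi_0)k+\varphi_{-1}=0,\qquad \varphi_3k^2+\psi_{-2}=0,\\
\psi_3k^3-\varphi_2k^2-\psi_{-1}k+\varphi_{-2}=0.
\end{gather*}
The two quadratic equations have three roots, so their coefficients vanish. A translation adds $x_0-y_0t$ to $\varphi$ and $y_0-z_0t$ to $\psi$, so we can also make $\varphi_0=\varphi_1=\psi_0=\psi_1=0$. The cubic equation is nontrivial because $S$ is not a cone. Thus $\psi_3\ne0$, and after a homothety $\psi_3=1$. We arrive at~\eqref{sextic}, where $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of $k_2,k_3,k_4$.

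The cubic has no fourth root, so $t\notin U_5$. Hence $U_5$ is spanned by $1$ and $t^2$, and $\gamma_5$ is traced by the point
\begin{equation}\label{hyperbola}
\ell(t)\cap\ell(-t)=(\sigma_1t^2-\sigma_3t^{-2},\ 0,\ -t^2+\sigma_2t^{-2}).
\end{equation}
This point traces a conic if and only if $\sigma_1\sigma_2-\sigma_3=(k_2+k_3)(k_3+k_4)(k_4+k_2)$ is nonzero. So the squares of the roots are distinct.

Conversely, let the roots satisfy the condition of the theorem. The line~\eqref{sextic} joins the points $(t^2,t,1,0)$ and $(\sigma_1t^4-\sigma_3,0,\sigma_2-t^4,t^2)$, which differ for all $t\in\PP^1$, and a general such line determines $t$. So these lines form a curve of degree $6$. They meet infinity along the conic $w=0$, $xz=y^2$, hence are not coplanar. They are not concurrent either, since the generators of a quadratic cone form a curve of degree $2$. So they sweep out a sextic scroll. It contains the conic at infinity, the conic~\eqref{hyperbola}, and for each root $k$ the curve
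\begin{equation}\label{parabola}
\Bigl(-\frac{\sigma_3}{k^2}u^2+\frac{\sigma_3}{k}-\sigma_1k,\ \ -\frac{k^2+\sigma_2}{k}\,u,\ \ -u^2+k-\frac{\sigma_2}{k}\Bigr),\qquad u=t+\frac kt,
\end{equation}
as substitution into~\eqref{sextic} shows. If $k',k''$ are the other roots, then $k^2+\sigma_2=(k+k')(k+k'')\ne0$. So the three curves~\eqref{parabola} are parabolas, and their axes have distinct directions $\sigma_3:0:k^2$.
\end{proof}

It remains to study circles on scrolls of small degree. Here $N\ge3$ is arbitrary again.

\begin{lemma}\label{small}
Suppose that the circles of a grid of $33$ lines and $n\ge5$ circles in $\R^N$ lie on a scroll $S$ with $d=3$ or $4$. Then the whole grid lies on $S$, and one of the following holds:

\noindent\textup{(1)} $d=4$, $n=5$, and exactly one of the circles is not simple;

\noindent\textup{(2)} $N\ge4$, and $S$ is the Zariski closure of the surface
\begin{equation}\label{rotation}
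c+sc'+\operatorname{Re}\bigl(u(e+se')\bigr),\qquad s\in\R,\quad u\in\CC,\quad |u|=1,
\end{equation}
for some $c,c'\in\R^N$ and $e,e'\in\CC^N$ with $e\cdot e=e\cdot e'=e'\cdot e'=0$.
\end{lemma}

The proof uses one more claim.

\begin{claim}\label{simple}
On a scroll with $d=3$ all conics are simple. On a scroll with $d=4$ all but at most one are simple.
\end{claim}

\begin{proof}
After a general projection we may assume that $N=3$. For $d=3$ apply Claim~\ref{degree}(2). Let $d=4$. A conic which is not simple consists of singular points of $S$. Two such conics would give four singular points on a general plane section of $S$. But this section is an irreducible quartic and has at most three.
\end{proof}

Denote by $v(t)$ the vector of those Pl\"ucker coordinates of $\ell(t)$ which involve $w$. If $\ell(t)$ lies at infinity then $v(t)=0$; otherwise $v(t)$ is a direction vector of $\ell(t)$. For $g=0$ the product $v\cdot v$ is a binary form of degree $2d$, vanishing exactly when $\ell(t)$ meets the absolute.

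\begin{proof}[Proof of Lemma~\ref{small}]
Each line of the grid has $5>d$ points on $S$ and thus lies on $S$. A line on $S$ which is not a generator meets all generators. Two such lines are skew, since otherwise the generators would be concurrent or coplanar. Three such lines would make $S$ a quadric. So at least $31$ lines of the grid are generators.

Let $\gamma_1,\dots,\gamma_r$ be the simple circles of the grid. By Claim~\ref{simple} we have $r\ge n-1\ge4$. Identify $C$ with $\gamma_1$ by means of $p_1$, and choose a real coordinate $t$ on it. For $i\le r$, the isomorphism $p_i\colon\gamma_1\to\gamma_i$ takes at least $31$ real points to real points, and hence is real. So $p_i=(\mathbf{x}_i,w_i)$ is given by real quadratic forms. The two roots of $w_i$ are nonreal and conjugate, and they are roots of $v\cdot v$. The form $v\cdot v$ is nonzero because the lines of the grid do not meet the absolute.

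Case 1: \emph{No two of the forms $w_1,\dots,w_r$ are proportional}. Then they have $2r$ distinct roots, so $2r\le2d$. Thus $r=d=4$ and $n=5$, which is~(1).

Case 2: \emph{Two of them, say $w_1$ and $w_2$, have the same roots $t_0,\bar t_0$}. The points $p_1(t_0),\dots,p_r(t_0)$ are pairwise distinct. Indeed, if $p_i(t_0)=p_j(t_0)$, then $\zeta_{ij}$ vanishes at both $t_0$ and $\bar t_0$, although its degree is $4-d\le1$. The first two points lie at infinity, hence so does the line $\ell(t_0)$. Then all $r\ge4$ points lie on the absolute, and so does the whole line $\ell(t_0)$. In particular, $N\ge4$.

Pass to the coordinate $u=(t-\bar t_0)/(t-t_0)$. In affine coordinates, $p_i=c_i+(ue_i+u^{-1}\bar e_i)/2$ with $c_i\in\R^N$ and $e_i\in\CC^N$. The points $e_1:0$ and $e_2:0$ span $\ell(t_0)$, so $e_1\cdot e_1=e_1\cdot e_2=e_2\cdot e_2=0$. A general generator joins $p_1(u)$ and $p_2(u)$. We get~(2) with $c=c_1$, $c'=c_2-c_1$, $e=e_1$, $e'=e_2-e_1$.
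\end{proof}

\begin{proof}[Proof of Theorems~\ref{six} and~\ref{five}]
Take a grid of $33$ lines and $n\in\{5,6\}$ circles in $\R^3$. First suppose that it lies on a complex plane or an irreducible complex quadric. This surface shares $33$ lines with its conjugate and hence is real. An irreducible real quadric containing a real line and a circle is a one-sheeted hyperboloid, a cone, or an elliptic cylinder.

Otherwise, by Lemma~\ref{grid} the circles lie on a scroll $S$. We have $d\ge3$, because a quadric through the circles would contain the lines as well. If $d\le4$, then by Lemma~\ref{small} we have $n=5$, and the grid lies on a quartic singular along one of the circles. If $d\ge5$, then by Theorem~\ref{conics} and~\eqref{type} we have $n=5$, and $S$ is a sextic singular along four of the circles. A line of the grid not contained in $S$ would meet it with total multiplicity at least $9$, so the grid lies on $S$.

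The existence assertions are proved in Examples~\ref{ex-quartic} and~\ref{ex-sextic} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{surface}]
A line meets a circle in at most two points, so the segments lie on infinitely many distinct lines. Suppose that infinitely many of these lines pass through one point $O$ of one of the circles. At most one segment contains $O$, so infinitely many of the lines meet this circle twice and lie in its plane. Then each of the six circles has infinitely many points in that plane, and lies in it. If there is no such point $O$, we can choose $33$ of the lines one by one so as to form a grid with the circles, and apply Theorem~\ref{six}.

In both cases the circles lie on one of the listed surfaces. All but finitely many segments avoid the pairwise intersections of the circles. They have six points on the surface and thus lie on it. The remaining segments do so by continuity.
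\end{proof}

\section{Variations}\label{sec:variations}

In higher dimensions six circles no longer force a quadric (Example~\ref{ex-four}), but they still force a circle through almost every point. Surfaces with two such families of curves are studied in \cite{Lubbes}.

\begin{theorem}\label{higher}
Each grid of $33$ lines and $6$ circles in $\R^N$ lies either in a $3$-dimensional affine subspace, where Theorem~\ref{six} applies, or on the Zariski closure of a surface~\eqref{rotation}. On the latter surface almost all curves $s=\mathrm{const}$ are circles.
\end{theorem}

\begin{proof}
Assume that the grid spans more than three dimensions. By Lemma~\ref{grid} its circles lie on a scroll with $d\ge3$. Theorem~\ref{conics}, applied to a general projection, gives $d\le4$. Since $n=6$, we are in case~(2) of Lemma~\ref{small}. The equality $(e+se')\cdot(e+se')=0$ means that the real and imaginary parts of $e+se'$ are orthogonal and have equal lengths, which gives the last assertion.
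\end{proof}

A \emph{complex circle} is a conic in $\PP^3$ with exactly two points at infinity, both on the absolute. A general ruled cubic contains $15$ complex circles and no family of them \cite[Example~3.8]{NS}. This example turns out to be extremal.

\begin{theorem}\label{complex}
A ruled surface in $\PP^3$ containing $16$ complex circles contains infinitely many.
\end{theorem}

\begin{proof}
For a plane this is clear, and for a quadric one takes the sections parallel to a given circle. By Theorem~\ref{conics} it remains to consider scrolls with $d=3$ or $4$. By Claim~\ref{simple} at least $15$ of the circles are simple, and all $16$ are if $d=3$. In particular, $g=0$.

Suppose that $v\cdot v\not\equiv0$. Consider the pairs $(t,P)$, where $P$ is a common point of $\ell(t)$ and the absolute. A root $t$ of $v\cdot v$ gives one pair unless $\ell(t)$ lies at infinity; in that case it is a multiple root and gives at most two. So there are at most $2d$ pairs. Each simple circle determines two pairs $(t,p_i(t))$, and two simple circles share at most $\deg\zeta_{ij}=4-d$ pairs. Hence there are at most $\binom62=15$ simple circles for $d=3$, and at most $4$ for $d=4$, a contradiction.

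Thus all generators meet the absolute, which is therefore a conic on $S$. By Claim~\ref{degree}(2), the line $\ell(t)$ lies at infinity for at most two values of $t$. For each of them, $p_i(t)$ is one of at most two common points of $\ell(t)$ and the absolute. So there are two simple circles, say $\gamma_1$ and $\gamma_2$, with $p_1(t)=p_2(t)$ at all these values. For almost all $s\in\CC$, the vector $p_1+sp_2$ parametrizes a conic on $S$ with exactly two points at infinity. Each of the two is either one of the common points just mentioned or the only point at infinity of a generator. So both lie on the absolute. We get infinitely many complex circles, since their points on a general generator vary with $s$.
\end{proof}

We finish with the examples promised above.

\begin{example}\label{ex-quartic}
The quartic $(x^2+y^2-4x)^2=z^2(7x^2+3y^2)$ in $\R^3$ contains the lines
\[
s\mapsto\bigl(s\xi,\ s\eta,\ s(\xi^2+\eta^2)-4\xi\bigr),\qquad 7\xi^2+3\eta^2=1,
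\]
and the five circles
\begin{gather*}
x^2+y^2=4x,\ z=0;\qquad (x-4)^2+y^2=28,\ z=\pm2;\\
x^2+y^2+z^2=4,\ z=\pm(x-1).
\end{gather*}
It shows that neither Theorem~\ref{six} nor Corollary~\ref{surface} holds with five circles.
\end{example}

\begin{proof}
On each of the last four circles we have $7x^2+3y^2=\mu^2(x+3)^2$ and $x^2+y^2-4x=\pm\mu z(x+3)$, with $\mu=2$ or $1$. The other inclusions are immediate. The quartic is irreducible over $\CC$, because $7x^2+3y^2$ is not a square and is coprime to $x^2+y^2-4x$. So a quadric contains at most $8$ of its lines.

Each point of the quartic off the $z$-axis lies on one of the given lines: choose $s$ so that $s^2=7x^2+3y^2$ and $sz=x^2+y^2-4x$. No point lies on more than two of them. Hence these lines are generators of a scroll containing the five circles. A real generator not lying in the plane of a circle meets that circle at a real point. Thus almost all the lines meet all five circles in $\R^3$, and we can choose infinitely many of them one by one so as to form a grid. Finally, the generators close to a general one are pairwise disjoint, because a general point of $\Delta$ lies on no other component of the divisor $I$ from the proof of Claim~\ref{inequalities}.
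\end{proof}

\begin{example}\label{ex-sextic}
A suitable real projective image of the sextic swept out by the lines
\[
x-ty=30t^{-2},\qquad y-tz=t^3+19t^{-1}
\]
carries a grid of infinitely many lines and five circles.
\end{example}

\begin{proof}
This is the surface~\eqref{sextic} for the roots $2,3,-5$. Consider the conic $\Omega$ given by
\[
19x+60z=361w,\qquad 19x^2+361xw+1800w^2+60y^2=0.
\]
It has no real points, since $361^2<4\cdot19\cdot1800$. Its two points with $w=0$ satisfy $xz=y^2$. Its two points with $y=0$ satisfy $19x^2+30xz+900w^2=0$, which is the equation of the conic~\eqref{hyperbola}. Its two points $(-19,\pm\sqrt{-30},361/30)$ lie on all three parabolas~\eqref{parabola}. So a real projective transformation taking $\Omega$ to the absolute takes all five conics to circles. The lines of the grid are chosen as in the previous example.
\end{proof}

\begin{example}\label{ex-four}
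The surface $(\cos\theta,\sin\theta,s\cos\theta,s\sin\theta)$ in $\R^4$ has the form~\eqref{rotation}. Its lines $\theta=\mathrm{const}$ and circles $s=\mathrm{const}$ form a grid which lies in no hyperplane.
\end{example}

\end{document}
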